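\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cC}{{\mathcal{C}}}

\begin{document}

\title[Isotopy classes of skew lines]{Universality and complexity for isotopy classes of skew lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Woven grids} of skew lines are defined and are used to determine the complexity of the realisation problem and the isotopy problem for lines in 3-space. We show that it is $\exists\bR$-complete to decide whether a matrix of signs is the linking matrix of a configuration of skew lines, and $\exists\bR$-hard to decide whether a class of crossing diagrams lifts to straight lines. Additionally, we show that rigid isotopy is PSPACE-complete, even for two configurations with the same diagram. These results follow from a universality theorem, which also shows that every finite complex is a homotopy retract of the space of liftings of a single diagram.
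\end{abstract}

\maketitle

\section{Introduction}

Configurations of pairwise skew lines have been studied, since the work of Viro \cite{viro}, in real algebraic geometry, in discrete geometry \cite{cra-pen}, \cite{ppw}, and in knot theory, where they appear as great circle links \cite{walsh}. See \cite{vir-vir} for a survey. Their rigid isotopy classes are known for up to seven lines \cite{maz}, \cite{bor-maz}, and for special families such as spindles \cite{bac-gar} and positively linked lines \cite{mik-ore}.

For general configurations two basic problems have remained open. The \emph{realisation problem} asks which linking matrices, or which classes of planar crossing diagrams, come from straight lines. The \emph{isotopy problem} asks how to tell whether two configurations are rigidly isotopic. Bacher and Garber \cite{bac-gar} point out that no complete invariant is available, and they ask for a combinatorial understanding of the liftings of a diagram. Both problems are decidable, but we know of no published lower bound for either.

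We show that both are as hard as the general semialgebraic problems which contain them. The realisation of linking matrices is complete for the existential theory of the reals (Theorem \ref{t:ER}), so the realisable matrices have no characterisation in NP unless $\mathrm{NP}=\exists\bR$. Rigid isotopy is PSPACE-complete, even when the two configurations have the same diagram (Theorem \ref{t:PSPACE}). So, unless $\mathrm{P}=\mathrm{PSPACE}$, no invariant computable in polynomial time is complete, even in combination with all diagram invariants and all link invariants. The source of these results is a universality theorem for spaces of liftings (Theorem \ref{t:universal}). Its simplest instances also answer Problem 2 of \cite[Section 17]{cra-pen} and confirm a conjecture of Walsh \cite{walsh}.

The method has a parallel in the classification of interpenetrating grids by Baburin, Power and Proserpio \cite{bpp}. They view the isotopy classes of a straight-edge structure as the components of a semialgebraic set. They observe that one rod of a grid cannot change the side on which it passes another, and they read off this information in a model position. For their grids, which have three fixed directions, the information amounts to three cyclic orders. We use a similar invariant for a grid of two interpenetrating families of lines whose directions are free to vary. By interpolating between lines which pass on opposite sides of a third line we extract a configuration of points and lines in the plane, and this varies continuously along any rigid isotopy.

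Several ingredients are classical. Pl\"ucker coordinates are used to linearise the relative position of lines in \cite{cegss}, and weaving patterns of grids are studied in \cite{ppw}. Doubling rows is a familiar device for raising the minimum rank of a sign pattern; see \cite{bha-kop} for the complexity of that rank. The planar Theorem \ref{t:planar} is a version of Mn\"ev's universality theorem \cite{mnev}, and its proof follows the ideas of Shor \cite{shor} and Richter-Gebert \cite{ric}. We give the proof because we need control of coordinates which the usual statements do not provide. The new step is the passage from the plane to skew lines.

Section \ref{s:terminology} fixes terminology. In Section \ref{s:grids} we define woven grids, construct model grids and show how they carry planar configurations. In Section \ref{s:programs} we describe the semialgebraic sets to be encoded and state the planar theorem, whose proof is in Appendix A. Section \ref{s:universality} gives the universality theorem and Section \ref{s:classifying} the complexity results. The last section lists some remaining questions.

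\section{Terminology}\label{s:terminology}

\subsection{Configurations and linking matrices}
A \emph{configuration} is a finite set of pairwise disjoint lines in $\RP^3$, and a \emph{rigid isotopy} is a continuous path of configurations. Lines lift to great circles in $S^3$, so this is the same as an isotopy through great circle links.

An oriented line is an oriented plane in $\bR^4$, and it has a unit Pl\"ucker vector $\omega$ in the 6-dimensional space $\bigwedge^2\bR^4$. The symmetric bilinear pairing $\omega\wedge\omega'\in\bigwedge^4\bR^4\cong\bR$ vanishes exactly when the lines meet. The \emph{linking matrix} $\Lambda$ of a labelled, oriented configuration is the matrix of signs of these pairings. Reversing some orientations changes the signs of the corresponding rows and columns, an operation known as \emph{switching}. We write $\cL(\Lambda)$ for the space of labelled, oriented configurations with linking matrix $\Lambda$. A rigid isotopy between two of its members is \emph{not} required to respect labels or orientations.

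Let $\ell(a,b,c,d)$ be the oriented line $\xi\mapsto(\xi,a\xi+b,c\xi+d)$ in $\bR^3$. For a suitable orientation of $\bR^4$ the pairing of two such lines is
\begin{equation}\label{e:delta}
\delta=(a-a')(d-d')-(b-b')(c-c'),
\end{equation}
multiplied by a positive factor for each line. All the configurations and isotopies that we construct have this form, so the results hold equally for skew lines in $\bR^3$.

\subsection{Diagrams and liftings}
A \emph{diagram} is a simple arrangement of pseudolines in the plane with a choice of overpass at each crossing. Diagrams are \emph{equivalent} if they are related by third Reidemeister moves and by moving crossings through infinity. A diagram determines a link in $\RP^3$ and a linking matrix. Equivalent diagrams have isotopic links, and the same linking matrix up to switching and relabelling. Generic projections of rigidly isotopic configurations are equivalent. See \cite{cra-pen}, \cite{bac-gar} for these facts. A \emph{lifting} of a diagram is a configuration whose generic projections are equivalent to it.

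The \emph{cyclic arrangement} is formed by the tangents $\xi_2=r_i\xi_1-r_i^2$ to a parabola, for $r_1<\dots<r_n$. When the two lines in \eqref{e:delta} are projected to the $(\xi_1,\xi_2)$-plane, their difference in height at the crossing is $\delta/(a-a')$. Thus for each symmetric matrix $\Lambda$, with zero diagonal and other entries $\pm1$, there is one diagram $D(\Lambda)$ on the cyclic arrangement with linking matrix $\Lambda$. A configuration $\{\ell(a_i,b_i,c_i,d_i)\}$ in $\cL(\Lambda)$ projects to $D(\Lambda)$ if the slopes $a_i$ increase with $i$ and the points $(a_i,b_i)$ are in strictly concave position.

\subsection{Sign patterns}
A \emph{pattern} is a rectangular matrix with entries in $\{+,-,0\}$. We write $\cM_r(S)$ for the space of real matrices of rank at most $r$ with sign pattern $S$. Two maps into $\cM_r(S)$ which differ by continuous positive scalings of rows and columns are homotopic.

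Suppose that two rows of a real matrix have opposite nonzero signs in column $h$. Their \emph{interpolant} at $h$ is the unique convex combination which vanishes in that column. It depends continuously on the matrix, and in any column where the two rows have the same sign it has that sign. Interpolants of columns are defined in the same way.

\subsection{Small parameters}\label{ss:small}
Let $Z$ be a subset of a Euclidean space. Suppose that finitely many strict inequalities, continuous in $(z,\theta)\in Z\times(0,1)$, hold for all small $\theta$, locally uniformly in $z$. Let $Z'$ be the set of $(z,\theta)$ such that they hold at $(z,\theta')$ for every $\theta'\in(0,\theta]$. This set is open in $Z\times(0,1)$ and its fibres over $Z$ are nonempty intervals. A partition of unity gives a continuous section, so the projection $Z'\to Z$ is a homotopy equivalence. We say that $Z'$ is obtained by \emph{adjoining} $\theta$. An \emph{extension} $\pi:Z'\to Z$ is the result of doing this a bounded number of times.

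In each use below, and for rational $z$, the inequalities concern rational functions of $\theta$ which can be written down in polynomial time. A nonzero integer polynomial with coefficients of modulus at most $h$ has no root in $(0,1/(1+h)]$. So a rational point of the extension above $z$ can be found in polynomial time.

\section{Woven grids}\label{s:grids}

\begin{defn}
Let $W$ be a pattern without zeros. Call its rows \emph{warps} and its columns \emph{wefts}, and list the wefts first. The matrix $\Lambda(W)$ has entry $+1$ for two distinct warps, $-1$ for two distinct wefts, and $W_{il}$ for warp $i$ and weft $l$. A \emph{woven grid} is a member of $\cL(\Lambda(W))$.
\end{defn}

The matrix of pairings between the warps and the wefts of a woven grid has rank at most $6$. This defines a continuous map
\[
G:\cL(\Lambda(W))\to\cM_6(W).
\]

\subsection{Model grids}
Our models are small perturbations of the two rulings of the quadric $\xi_3^2=\xi_1^2-4\xi_2$.

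\begin{lem}\label{l:model}
Suppose we are given, continuously in $z\in Z$, numbers
\[
\beta_1\le\beta_2\le\cdots<\alpha_1\le\alpha_2\le\cdots
\]
and polynomials $u_i,w_l$ of degree at most $2$, such that $G_0=(u_i(\beta_l)+w_l(\alpha_i))$ has the zero-free sign pattern $W$. Then there are an extension $\pi:Z'\to Z$ and a continuous map $\iota:Z'\to\cL(\Lambda(W))$ such that each $\iota(z)$ projects to $D(\Lambda(W))$, and $G\iota$ is homotopic to $G_0\pi$ in $\cM_6(W)$.
\end{lem}

\begin{proof}
Add $j\theta$ to the $j$th number in the list, so that consecutive numbers differ by at least $\theta$, and put $\varepsilon=\theta^4$. With the new numbers define coefficients by the identities
\begin{align*}
u_i(\beta)&=2b_i+(\alpha_i^2-\beta^2)c_i+(\alpha_i-\beta)d_i,\\
-w_l(\alpha)&=2b'_l+(\alpha^2-\beta_l^2)c'_l+(\alpha-\beta_l)d'_l .
\end{align*}
Take the warps and the wefts to be, respectively,
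\begin{gather*}
\ell(\alpha_i,\,-\alpha_i^2+\varepsilon b_i,\,-1+\varepsilon c_i,\,2\alpha_i+\varepsilon d_i),\\
\ell(\beta_l,\,-\beta_l^2+\varepsilon b'_l,\,1+\varepsilon c'_l,\,-2\beta_l+\varepsilon d'_l).
\end{gather*}
By \eqref{e:delta}, two warps have $\delta=2(\alpha_i-\alpha_j)^2+O(\varepsilon)$ and two wefts have $\delta=-2(\beta_l-\beta_k)^2+O(\varepsilon)$. For a warp and a weft,
\[
\delta_{il}=\varepsilon\big(u_i(\beta_l)+w_l(\alpha_i)\big)-\varepsilon^2(b_i-b'_l)(c_i-c'_l)=\varepsilon\big((G_0)_{il}+O(\theta)\big).
\]
So the linking matrix is $\Lambda(W)$ for small $\theta$. The determinant which tests three of the lines for concave position is a Vandermonde determinant, of modulus at least $\theta^3$, plus $O(\theta^4)$. So the diagram is $D(\Lambda(W))$ for small $\theta$. These estimates are locally uniform in $z$, and we adjoin $\theta$.

The map $G\iota$ is a positive rescaling of $(\delta_{il}/\varepsilon)$. Letting $\theta$ decrease to $0$ deforms the latter to $G_0\pi$ through matrices of rank at most $6$ with pattern $W$.
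\end{proof}

\begin{rem}
If the numbers $\alpha_i,\beta_l$ are held fixed, then the conditions on $u_i,w_l$ are linear and define a convex set. This parallels the grids of \cite{bpp}, where the directions are fixed and the side information is a complete invariant. All the complexity below comes from the freedom of the $\alpha_i$.
\end{rem}

\subsection{Forgetting labels}
Partition the warps into classes with equal rows, and the wefts into classes with equal columns. We say that $W$ is \emph{marked} if it has at least three rows and three columns, every class has at least two members, and no two classes have the same size.

\begin{lem}\label{l:marked}
Let $W$ be marked. If $C,C'\in\cL(\Lambda(W))$ are rigidly isotopic then $G(C)$ and $G(C')$ lie in the same path component of $\cM_6(W)$.
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda(W)$. Call two indices $i,j$ \emph{twins} if there is a sign $e$ with $\Lambda_{ik}=e\Lambda_{jk}$ for all $k\neq i,j$. This relation is unchanged by switching. Two members of a class are twins. If two warps are twins then a third warp shows that $e=1$, so their rows are equal, and similarly for wefts.

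Suppose that a warp $i$ and a weft $l$ are twins. Taking $k$ to be another member of the class of $i$ gives $1=eW_{il}$. Taking $k$ to be another member of the class of $l$ gives $W_{il}=-e$, a contradiction. So the twins are exactly the pairs within a class.

Carry the labels and orientations of $C$ along the isotopy. The result is $C'$, with its labels permuted and some orientations reversed, and its linking matrix is $\Lambda$. The permutation preserves the twin relation, so it preserves each class, the sizes being distinct. It therefore fixes $\Lambda$, and so either all or none of the orientations are reversed. Hence $G(C)$ is joined by a path to $PG(C')Q$, where the permutation matrices $P,Q$ act within classes. Deforming first $P$ and then $Q$ linearly to the identity preserves all signs and keeps the rank at most $6$.
\end{proof}

\subsection{Weaving a planar configuration}

\begin{defn}
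Let $T$ be a zero-free pattern with $m$ rows. A \emph{planar family} for $T$ over $Z$ consists of points $(x_p,y_p)$, with $0<x_1\le\dots\le x_m$, and lines $y=A_lx+B_l$, all depending continuously on $z\in Z$, such that
\[
\Gamma(z)=(y_p-A_lx_p-B_l)_{p,l}
\]
has sign pattern $T$. We regard it as a map $\Gamma:Z\to\cM_3(T)$.
\end{defn}

\begin{prop}\label{p:weave}
From a zero-free pattern $T$ one can compute, in polynomial time, a marked pattern $W$ with the following properties.

(i) There is a continuous map $\mu:\cM_6(W)\to\cM_3(T)$.

(ii) For each planar family $\Gamma:Z\to\cM_3(T)$ there are an extension $\pi:Z'\to Z$ and a continuous map $\iota:Z'\to\cL(\Lambda(W))$ such that each $\iota(z)$ projects to $D(\Lambda(W))$ and $\mu G\iota\simeq\Gamma\pi$.

If $T$ has $N$ rows and columns in total then $W$ has $O(N^2)$.
\end{prop}

\begin{proof}
Define a pattern $W_0$ with rows $(p,\sigma_1,\sigma_2)$, where $0\le p\le m$ and $\sigma_1,\sigma_2=\pm1$. Its columns are $h_1$, $h_2$ and the pairs $(l,\tau)$, where $l$ is a column of $T$ and $\tau=\pm1$. The entries are as follows.
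\[
\begin{array}{c|ccc}
 & h_1 & h_2 & (l,\tau)\\ \hline
(0,\sigma_1,\sigma_2) & \sigma_1&\sigma_2&\tau\\
(p,\sigma_1,\sigma_2),\ p\ge1 & \sigma_1&\sigma_2&T_{pl}
\end{array}
\]
Let $N_0$ be the total number of rows and columns of $W_0$. We obtain a marked pattern $W$ by repeating rows and columns until the $j$th class has $N_0+j$ members. The rows are listed in order of $p$, and the columns with the copies of $h_1$ first and those of $h_2$ second.

(i) Given a matrix in $\cM_6(W)$, discard the repetitions. Replace each pair of rows $(p,\sigma_1,\pm1)$ by its interpolant at $h_2$. The new rows lie in the subspace of the old row space on which the $h_2$ entry vanishes. This is a proper subspace, so the rank is now at most $5$. The other signs are unchanged, so we may replace each pair $(p,\pm1)$ by its interpolant at $h_1$, and the rank is then at most $4$. Delete the columns $h_1,h_2$ and replace each pair of columns $(l,\pm1)$ by its interpolant at row $0$. The rank is now at most $3$, and deleting row $0$ leaves a matrix with pattern $T$.

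(ii) Put $x_0=y_0=0$. For the row $(p,\sigma_1,\sigma_2)$ take $\alpha=x_p$, and let $u$ be the polynomial of degree at most $2$ with
\[
u(-3)=\sigma_1,\qquad u(-2)=\sigma_2,\qquad u(-1)=x_py_p.
\]
For $h_1$ and $h_2$ take $\beta=-3$ and $\beta=-2$, with $w=0$. For $(l,\tau)$ take $\beta=-1$ and
\[
w(\alpha)=-A_l\alpha^2-B_l\alpha+\kappa\tau .
\]
Repeated rows and columns receive the same data. The matrix $G_0$ of Lemma \ref{l:model} then has entries
\[
\sigma_1,\qquad\sigma_2,\qquad x_p(y_p-A_lx_p-B_l)+\kappa\tau
\]
in the three kinds of column. Its pattern is $W$ for small $\kappa>0$, and we adjoin $\kappa$. For this matrix every interpolant in (i) is a midpoint, so $\mu(G_0)$ is $\Gamma$ with row $p$ multiplied by $x_p>0$. Lemma \ref{l:model} completes the proof.
\end{proof}

\section{Programs and planar patterns}\label{s:programs}

\begin{defn}
A \emph{program} has inputs $s_1,\dots,s_k$, the constants $2$ and $3$, a list of \emph{gates}, each forming the sum or product of two earlier values, and a list of \emph{tests} $v<v'$ between values. Its \emph{set} is the open set $Y$ of inputs in $(1,\infty)^k$ which pass all the tests.
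\end{defn}

Every value of a program exceeds $1$, and any integer $h\ge2$ can be formed with $O(\log h)$ gates.

\begin{lem}\label{l:program}
Let $Y_0\subseteq\bR^k$ be defined by finitely many strict polynomial inequalities with integer coefficients. In polynomial time one can find a program whose set is homotopy equivalent to $Y_0$.
\end{lem}

\begin{proof}
Write each variable as a difference $s-s'$ of two inputs, and write $1=3-2$. Each subexpression is then a difference of two values, since this form is preserved by sums and negatives and
\[
(p-q)(p'-q')=(pp'+qq')-(pq'+qp').
\]
Each inequality becomes a test. The resulting set is homeomorphic to $Y_0\times(1,\infty)^k$.
\end{proof}

\begin{eg}\label{eg:active}
Let $E$ be a set of pairs, and $\cC$ a family of nonempty subsets, of $\{1,\dots,k\}$. Put $K=4k$ and let $Y(E,\cC)$ be the set of $s\in(1,\infty)^k$ with
\[
s_is_j<K^2\quad(ij\in E),\qquad \sum_{j\in J}s_j>|J|K\quad(J\in\cC).
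\]
Call $j$ \emph{active} if $s_j>K$. At each point of $Y(E,\cC)$ the active indices include no pair from $E$ and meet every member of $\cC$.

In the other direction, suppose that $x\in[0,1]^k$ satisfies $x_ix_j=0$ for $ij\in E$ and $\sum_{j\in J}x_j\ge1$ for $J\in\cC$. Then the point $s(x)$ with coordinates $2+kKx_j$ lies in $Y(E,\cC)$, since $2(2+4k^2)<16k^2$. Its active indices lie in the support of $x$ and include every $j$ with $x_j=1$.
\end{eg}

\begin{thm}\label{t:planar}
From a program of length $N$ with set $Y$ one can compute, in polynomial time, a zero-free pattern $T$ with $O(N)$ rows and columns, for which there are a continuous map $\nu:\cM_3(T)\to Y$, an extension $\pi:Z\to Y$ and a planar family $\Gamma:Z\to\cM_3(T)$ with $\nu\Gamma\simeq\pi$.

For rational $s\in Y$, a rational point of $Z$ above $s$ and its points and lines can be computed in time polynomial in $N$ and in the bit size of the values of the program at $s$.
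\end{thm}

The proof is given in Appendix A. The features that we need beyond Mn\"ev's theorem are the fixed order of the $x$-coordinates, which fixes the diagram, and the bound on bit size.

\section{Universality for spaces of liftings}\label{s:universality}

\begin{thm}\label{t:universal}
From a program of length $N$ with set $Y$ one can compute, in polynomial time, a matrix $\Lambda$ of order $O(N^2)$, for which there are an extension $\pi:Z\to Y$ and continuous maps
\[
Z\xrightarrow{\ \iota\ }\cL(\Lambda)\xrightarrow{\ \rho\ }Y
\]
with the following properties.

(i) Every configuration $\iota(z)$ projects to the diagram $D(\Lambda)$.

(ii) The map $\rho\iota$ is homotopic to the homotopy equivalence $\pi$.

(iii) The configurations $\iota(z)$ and $\iota(z')$ are rigidly isotopic if and only if $\pi(z)$ and $\pi(z')$ lie in the same component of $Y$.

(iv) For rational $s\in Y$, a rational configuration $\iota(z)$ with $\pi(z)=s$ can be computed in time polynomial in $N$ and in the bit size of the values of the program at $s$.
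\end{thm}

\begin{proof}
Apply Proposition \ref{p:weave} to the pattern and the planar family of Theorem \ref{t:planar}. Put $\Lambda=\Lambda(W)$ and $\rho=\nu\mu G$. This gives (i) and (ii). The construction in Section \ref{s:grids} uses explicit rational formulas and two further small parameters, so (iv) follows from Section \ref{ss:small}.

If $\pi(z)$ and $\pi(z')$ lie in the same component then $z$ and $z'$ are joined by a path, whose image under $\iota$ is a rigid isotopy. Conversely, if $\iota(z)$ and $\iota(z')$ are rigidly isotopic then $\rho\iota(z)$ and $\rho\iota(z')$ lie in the same component, by Lemma \ref{l:marked}. By (ii), so do $\pi(z)$ and $\pi(z')$.
\end{proof}

The \emph{space of liftings} of $D(\Lambda)$ is the subspace of $\cL(\Lambda)$ formed by the liftings of this diagram. It is a union of components of $\cL(\Lambda)$.

\begin{cor}\label{c:complex}
Let $X$ be a finite simplicial complex, or a set defined by finitely many strict polynomial inequalities with integer coefficients. Then $X$ is a homotopy retract of the space of liftings of some diagram $D(\Lambda)$.
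\end{cor}

\begin{proof}
The second case follows from Lemma \ref{l:program} and Theorem \ref{t:universal}.

In the first case we may assume, after barycentric subdivision, that $X$ is a flag complex, realised in the standard simplex of $\bR^k$. In Example \ref{eg:active} let $E$ be the set of non-edges and let $\cC$ consist of the whole vertex set. Then $x\mapsto s(x)$ maps $X$ into $Y(E,\cC)$. Normalising the vector with coordinates $\max(s_j-K,0)$ to have sum $1$ defines a map back to $X$. The composite keeps each point in the smallest simplex containing it, so it is homotopic to the identity. Now apply Theorem \ref{t:universal}.
\end{proof}

In particular, every finitely presented group is a retract of the fundamental group of a component of some $\cL(\Lambda)$. The same holds, in each positive degree of homology, for every finitely generated abelian group.

\begin{cor}
For each $k$ there is a diagram with $O(k^2)$ lines which is the projection of $2^k$ configurations, no two of them rigidly isotopic.
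\end{cor}

\begin{proof}
The tests $7s_j<s_j^2+12$, for $1\le j\le k$, define a set with $2^k$ components.
\end{proof}

Thus the diagram class is not a complete invariant, which answers \cite[Section 17, Problem 2]{cra-pen}. Also, isotopic great circle links need not be isotopic through great circle links, as conjectured in \cite[Chapter 2]{walsh}.

\section{Realising and classifying skew lines}\label{s:classifying}

\subsection{The realisation problem}
Recall that $\exists\bR$ is the class of problems which reduce in polynomial time to the existential theory of the reals. It is $\exists\bR$-complete to decide whether a system of strict polynomial inequalities with integer coefficients has a real solution \cite{shor}, \cite{sch-ste}.

\begin{thm}\label{t:ER}
(i) It is $\exists\bR$-complete to decide whether a given matrix is the linking matrix of a configuration of skew lines.

(ii) It is $\exists\bR$-hard to decide whether a given diagram has a lifting, even for diagrams on the cyclic arrangement.

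(iii) It is $\exists\bR$-hard to decide whether a given link in $S^3$ is isotopic to a great circle link.
\end{thm}

\begin{proof}
Problem (i) is in $\exists\bR$, since it prescribes the signs of some $4\times4$ determinants. Given a system of strict inequalities, form $\Lambda$ by Lemma \ref{l:program} and Theorem \ref{t:universal}. From $D(\Lambda)$ one can construct, in polynomial time, the preimage $L$ in $S^3$ of its link. Consider these statements.
\begin{enumerate}
\item[(a)] The system has a solution.
\item[(b)] The diagram $D(\Lambda)$ has a lifting.
\item[(c)] The link $L$ is isotopic to a great circle link.
\item[(d)] The space $\cL(\Lambda)$ is nonempty.
\end{enumerate}
The map $\iota$ shows that (a) implies (b), and (b) clearly implies (c). The linking numbers of $L$ are the entries of $\Lambda$, so (c) implies (d), after relabelling and reorienting the great circles. Finally, the map $\rho$ shows that (d) implies (a). So the four statements are equivalent.
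\end{proof}

The hardness in (ii) has nothing to do with stretching the underlying pseudolines. These are already straight, and a lifting is free to have a different projected arrangement.

\subsection{The isotopy problem}
The \emph{solution graph} of a Boolean formula has the satisfying assignments as vertices, two being adjacent when they differ in one variable. We use two published results. It is PSPACE-complete to decide whether two given solutions of a 3-CNF formula lie in the same component of its solution graph \cite{gkmp}. Also, whether two rational points lie in the same component of a semialgebraic set, defined over the integers by polynomials of bounded degree, can be decided in polynomial space \cite{canny}.

\begin{thm}\label{t:PSPACE}
It is PSPACE-complete to decide whether two configurations with rational coordinates are rigidly isotopic. The problem remains PSPACE-hard for pairs which project to the same diagram.
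\end{thm}

\begin{proof}
Represent each oriented line by two vectors in $\bR^4$. The configurations then form a semialgebraic set, defined by the nonvanishing of determinants. Trying all labellings and orientations in turn, and using \cite{canny}, decides the problem in polynomial space.

For hardness take a 3-CNF formula, and delete any clause which contains two complementary literals. In Example \ref{eg:active} let the indices be the literals, let $E$ consist of the complementary pairs, and let $\cC$ consist of the clauses. Put $Y=Y(E,\cC)$. A solution $\phi$ has a $0/1$ vector of true literals, which gives an integer point $s(\phi)\in Y$. We claim that $s(\phi)$ and $s(\phi')$ lie in the same component of $Y$ exactly when $\phi$ and $\phi'$ lie in the same component of the solution graph.

If $\phi$ and $\phi'$ are adjacent then every clause contains a literal which is true in both. Lower the coordinate of the literal which becomes false from $1$ to $0$, and then raise that of its complement from $0$ to $1$. Applying $x\mapsto s(x)$ gives a path in $Y$.

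Conversely, the active literals at a point of $Y$ form a partial assignment which satisfies every clause. Its completions form a subcube of the solution graph, and so determine a component of that graph. Active literals remain active at nearby points, so this component is a locally constant function on $Y$. At $s(\phi)$ it is the component of $\phi$. This proves the claim.

The values of the program at $s(\phi)$ and $s(\phi')$ are integers of polynomial magnitude. Theorem \ref{t:universal} therefore produces, in polynomial time, two configurations with diagram $D(\Lambda)$ which are rigidly isotopic exactly when $\phi$ and $\phi'$ are connected.
\end{proof}

In particular, unless $\mathrm{NP}=\mathrm{PSPACE}$, there is no system of efficiently checkable moves which joins any two rigidly isotopic configurations by a sequence of polynomial total size.

\section{Further directions}

Corollary \ref{c:complex} gives a homotopy retraction. We have not shown that every finite homotopy type occurs exactly as a space of liftings modulo projective transformations, and this would need control of the fibres of $\mu G$.

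We also do not know whether problems (ii) and (iii) of Theorem \ref{t:ER} belong to $\exists\bR$. This depends on the complexity of diagram equivalence and of link isotopy.

Finally, our examples are large. It would be of interest to find the least number of lines for which a component of $\cL(\Lambda)$ has, for example, torsion of a given prime order in its homology.

\section{Appendix A}

{\bf The proof of Theorem \ref{t:planar}.}

\begin{proof}
We first rewrite the program so that its values occur in a known order. We then represent its operations by incidences in the plane, and finally replace the incidences by strict inequalities.

\medskip
{\bf Step 1. Ordering the values.}
We may assume that every input is used. Number the inputs, gates and tests by $g=1,\dots,N$, with each coming after the values it uses, and write $v_g$ for the value of an input or gate.

We form a new program which may also subtract and divide, and we call its values \emph{registers}. It starts with the register $1$, an input $M$, and an input $X_g=M^{10g}s_g$ for each old input. It computes $2=1+1$, $3=2+1$ and the powers $M^2,\dots,M^{20N+3}$. Each $v_g$ will be stored in a register $M^{10g}v_g$. To \emph{move $v$ to level $e$} is to form $M^ev$ from a register $M^{e'}v$ by one multiplication or division by a power of $M$. Item $g$, with operands $v,v'$, is treated as follows.
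\begin{itemize}
\item For a product, move $v$ and $v'$ to levels $10g+1$ and $10g+2$. Multiply to obtain $M^{20g+3}vv'$, and move $vv'$ to level $10g$.
\item For a sum, put $f=10g+4$ and move $v$ and $v'$ to levels $f$ and $f+2$. Form in turn
\begin{gather*}
M^{f+1}+M^fv,\qquad M^{f+3}+M^{f+2}v,\\
M^{f+3}+M^{f+2}(v+v'),\qquad M^{f+2}(v+v'),
\end{gather*}
and move $v+v'$ to level $10g$.
\item For a test $v<v'$, move both values to level $10g+8$.
\end{itemize}

Each register is a polynomial in $M$. Let $s\in Y$, so that all the old values exceed $1$. For large $M$ the registers are ordered first by degree. In degree $e$ the smallest is $M^e$, and there are at most two others. When there are two, their order is given by $2<3$, by $v'<v+v'$, by $v<v+v'$, or by a test. So the registers are distinct and occur in a \emph{prescribed order} which depends only on the program. We adjoin $1/M$.

Conversely, suppose that some real inputs $M,X_g$ put the registers in the prescribed order. Then $M>1$, the numbers $s_g=X_g/M^{10g}$ exceed $1$, and they pass every test. So $s\in Y$.

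\medskip
{\bf Step 2. A pattern with zeros.}
Work in the projective plane with affine coordinates $(x,y)$, and let $O$ be the point at infinity of the $y$-axis. Add $0$ and $\infty$ to the registers. The \emph{register line} of $r$ is $x=r$, and that of $\infty$ is the line at infinity.

Each operation is a relation $t=u+v$ with $u,v>0$, or $t=uv$ with $u,v>1$, in which the new register is $t$ or $v$. We attach to it a von Staudt \emph{gadget}, consisting of the following four lines and their six intersection points $P_{ij}$.
\[
\begin{array}{c|cccc}
 & L_1&L_2&L_3&L_4\\ \hline
t=u+v & y=0& y=1& y=x/u& y=(x-v)/u\\
t=uv & y=0& y=x& y=\frac{u}{u-1}(x-1)& y=\frac{u}{u-1}(x-v)
\end{array}
\]
No three of these lines are concurrent. The points lie on the following register lines.
\[
\begin{array}{c|cccccc}
 & P_{12}&P_{13}&P_{23}&P_{14}&P_{24}&P_{34}\\ \hline
t=u+v&\infty&0&u&v&t&\infty\\
t=uv&0&1&u&v&t&\infty
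\end{array}
\]

Apply the projective map $(x,y)\mapsto\big(\frac{2+3x}{1+x},\frac{y}{1+x}\big)$, which fixes $O$. The register lines become vertical lines in the strip $2\le x\le3$, in the prescribed order, and all gadget points become finite. Now translate the $j$th gadget upwards by $jH$. For large $H$ the points of each gadget lie above the lines of earlier gadgets and below those of later ones. We adjoin $1/H$.

Represent $O$ by the vector $(0,0,1)$ and the other points by $(1,x,y)$. Represent the register lines by linear forms $x-c$ and the other lines by forms $y-Ax-B$. Let $S$ be the pattern of signs of the forms on the vectors, with rows for points and columns for lines. The signs within a gadget do not depend on $(u,v)$, which ranges over a connected set on which no new incidence occurs. The other signs are fixed by the prescribed order and by the order of the gadgets. So $S$ depends only on the program, and it can be computed in polynomial time whether or not $Y$ is empty.

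\medskip
{\bf Step 3. Recovering the inputs.}
A matrix in $\cM_3(S)$ is the matrix of values of some linear forms on some vectors in $\bR^3$. These define points and lines with the same incidences as above. In particular the register lines pass through $O$ and the gadget lines do not.

The form of register $0$ minus that of register $\infty$ vanishes at $O$ and is positive at every gadget point. Take its zero set as the line at infinity, with $O$ vertical. Every register line contains a gadget point, so the signs in $S$ show that the register lines are vertical lines in the prescribed order. Give them values by the projective coordinate on the pencil at $O$ which has the values $0,1,\infty$ on the lines with these names. The values are cross-ratios of columns, so they depend continuously on the matrix, and they are in the prescribed order.

To check the relations, change coordinates so that the register line with value $r$ is $x=r$. In a given gadget we may assume, after a shear and a translation, that $L_1$ is $y=0$. The lines $L_3$ and $L_4$ are parallel, with slope $\lambda\ne0$, and $L_4$ is $y=\lambda(x-v)$.
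\begin{itemize}
\item For a sum, $L_3$ is $y=\lambda x$ and $L_2$ is horizontal. So $\lambda u=\lambda(t-v)$, and $t=u+v$.
\item For a product, $L_3$ is $y=\lambda(x-1)$ and $L_2$ passes through the origin. So $\lambda(u-1)/u=\lambda(t-v)/t$, and $t=uv$.
\end{itemize}
By Step 1 we obtain a continuous map $\nu_0:\cM_3(S)\to Y$. On the matrix constructed from $s$ in Step 2 it returns $s$.

\medskip
{\bf Step 4. Removing the zeros.}
List the points and lines as $e_1,\dots,e_q$. First comes $O$, then the register lines of $0$, $1$, $\infty$ and the inputs, and then the gadgets in turn, each in the order
\[
L_1,\ P_{12},\ L_2,\ P_{13},\ P_{23},\ L_3,\ P_{34},\ P_{14},\ L_4,\ P_{24},\ t.
\]
When the new register is $v$, interchange $P_{14}$ with $P_{24}$ and replace $t$ by $v$. The \emph{parents} of an element are the earlier elements incident to it. By inspection each line has at most two parents, each gadget point has exactly two, and two parents of one element are always distinct as points or lines.

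Replace each element $e$ by copies $e_\sigma$, one for each function $\sigma$ from its parents to $\{\pm1\}$. Define a zero-free pattern $\widehat S$ as follows. Two copies have the entry of $S$ when this is nonzero. If $p$ is a parent of $e$ then $e_\sigma$ has entry $\sigma(p)$ against every copy of $p$.

There is a continuous map $\cM_3(\widehat S)\to\cM_3(S)$, obtained by merging the copies of $e_1,e_2,\dots$ in turn. When we reach $e$ its parents have been merged, and the signs of its copies differ only against its parents. We take interpolants at one parent, of the pairs of copies which differ only there, and then at the other parent if there is one. This leaves a single row or column, which vanishes against the parents and has the common sign everywhere else. The rank does not increase.

Next we realise $\widehat S$. For each parent $p$ of $e_i$ choose a vector or form $p^*$, of the same kind as $e_i$, which pairs to $1$ with $p$ and to $0$ with the other parent. For a point we take the unique choice with first coordinate $0$, and for a line the choice of least norm. Put
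\[
(e_i)_\sigma=e_i+\eta^{\,q+1-i}\sum_p\sigma(p)\,p^*,
\]
except that $O=e_1$ is replaced by $(\eta^q,\eta^q,1)$. The nonzero signs of $S$ persist for small $\eta$. If $e_j$ is a parent of $e_i$ then $j<i$, and their copies pair to
\[
\sigma(e_j)\,\eta^{\,q+1-i}+O(\eta^{\,q+1-j}).
\]
So the pattern is $\widehat S$ for small $\eta$. Merging produces convex combinations of copies, and therefore the merged matrix tends to the matrix of Step 2 as $\eta\to0$, locally uniformly in the other parameters.

It remains to obtain a planar family. All the points are now finite, with positive $x$-coordinate, and $O$ has become the leftmost point, at $x=1$. For small $\eta$ the coefficient of $y$ in each form has the sign of its entry in row $O$. Negate the columns for which this sign is negative. After positive scalings the points are then vectors $(1,x,y)$ and the forms are $y-Ax-B$.

Finally consider the order of the $x$-coordinates. A copy of a gadget point $e_i$ on the register line $x=c$ has $x$-coordinate $c+\gamma\eta^{\,q+1-i}$. If the register line is a parent then $\gamma=\pm1$, according to $\sigma$. Otherwise the parents are two lines of the gadget, with slopes $A\neq A'$, and $\gamma$ is $0$ or $\pm2/(A-A')$, again according to $\sigma$. The sign of $A-A'$ is constant on the connected set of pairs $(u,v)$. Since different points have different powers of $\eta$, there is a fixed computable ordering of the rows in which the $x$-coordinates are nondecreasing for small $\eta$. We adjoin $\eta$, subject to all these conditions.

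Let $T$ be $\widehat S$ with the rows in this order and the stated columns negated. Let $\nu$ undo these changes, merge the copies and apply $\nu_0$. We have constructed a planar family $\Gamma$ for $T$ over an extension $\pi:Z\to Y$. Undoing the scalings and letting $\eta$ decrease to $0$ gives the homotopy $\nu\Gamma\simeq\pi$.

There are $O(N)$ gadgets and each element has at most four copies, so $T$ has $O(N)$ rows and columns. Every coordinate is given by a formula of bounded size in the values of the program, integers of size $O(N)$, and powers of $M$, $H$ and $\eta$ with exponents $O(N)$. Only three parameters have been adjoined, so the last assertion of the theorem follows from Section \ref{ss:small}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bpp} I. A. Baburin, S. C. Power and D. M. Proserpio, Isotopy classes for 3-periodic net embeddings, arXiv:1910.07744.

\bibitem{bac-gar} R. Bacher and D. Garber, Spindle configurations of skew lines, Geom. Topol. 11 (2007), 1049--1081; arXiv:math/0205245.

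\bibitem{bha-kop} A. Bhangale and S. Kopparty, The complexity of computing the minimum rank of a sign pattern matrix, arXiv:1503.04486.

\bibitem{bor-maz} A. Borobia and V. F. Mazurovskii, Nonsingular configurations of 7 lines in $\RP^3$, J. Knot Theory Ramifications 6 (1997), 751--783.

\bibitem{canny} J. Canny, Some algebraic and geometric computations in PSPACE, Proc. 20th ACM Symposium on Theory of Computing (1988), 460--467.

\bibitem{cegss} B. Chazelle, H. Edelsbrunner, L. J. Guibas, M. Sharir and J. Stolfi, Lines in space: combinatorics and algorithms, Algorithmica 15 (1996), 428--447.

\bibitem{cra-pen} H. Crapo and R. Penne, Chirality and the isotopy classification of skew lines in projective 3-space, Adv. Math. 103 (1994), 1--106.

\bibitem{gkmp} P. Gopalan, P. G. Kolaitis, E. Maneva and C. H. Papadimitriou, The connectivity of Boolean satisfiability: computational and structural dichotomies, SIAM J. Comput. 38 (2009), 2330--2355.

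\bibitem{maz} V. F. Mazurovskii, Configurations of six skew lines, Zap. Nauchn. Sem. LOMI 167 (1988), 121--134.

\bibitem{mik-ore} G. Mikhalkin and S. Orevkov, Maximally writhed real algebraic links, arXiv:1710.00013.

\bibitem{mnev} N. E. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{ppw} J. Pach, R. Pollack and E. Welzl, Weaving patterns of lines and line segments in space, Algorithmica 9 (1993), 561--571.

\bibitem{ric} J. Richter-Gebert, Mn\"ev's universality theorem revisited, S\'em. Lothar. Combin. 34 (1995).

\bibitem{sch-ste} M. Schaefer and D. \v{S}tefankovi\v{c}, Fixed points, Nash equilibria, and the existential theory of the reals, Theory Comput. Syst. 60 (2017), 172--193.

\bibitem{shor} P. W. Shor, Stretchability of pseudolines is NP-hard, in Applied Geometry and Discrete Mathematics, DIMACS Series 4, Amer. Math. Soc., 1991, 531--554.

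\bibitem{viro} O. Ya. Viro, Topological problems concerning lines and points of three-dimensional space, Soviet Math. Dokl. 32 (1985), 528--531.

\bibitem{vir-vir} J. Viro and O. Viro, Configurations of skew lines, arXiv:math/0611374.

\bibitem{walsh} G. Walsh, Great circle links in the three-sphere, PhD thesis, University of California, Davis, 2003; arXiv:math/0308048.

\end{thebibliography}

\end{document}
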